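\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsthm, mathtools, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Primitive extensions of a $p$-adic field]{On primitive extensions
of a $p$-adic field: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic fields, primitive extensions, Kummer theory}
\subjclass[2010]{11S15, 11S20}

\begin{abstract}
Del Corso, Dvornicich and Monge parametrized the extensions of degree $p^k$
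of a $p$-adic field that have no intermediate field by the irreducible
$k$-dimensional Galois submodules of $F^\times/F^{\times p}$, for a certain
tame extension $F$. For $k=2$ they enumerated these extensions by Galois
group.

We give short proofs of both theorems. The parametrization comes from
counting the solutions of the single equation $utu^{-1}=t^q$, and needs
neither group cohomology nor the Schur--Zassenhaus theorem. The enumeration
needs neither the filtration of the units nor the decomposition of
$F^\times/F^{\times p}$.
\end{abstract}

\maketitle

\section{Introduction}

A finite extension $K$ of $\Q_p$ has only finitely many extensions of each
degree. They were counted by Krasner \cite{Kra} and Serre \cite{Ser78}, and
their isomorphism classes by Hou and Keating \cite{HK} in special cases and
by Monge \cite{Mon} in general. To sort them by the Galois group of the
normal closure one needs finer information. This is available for the
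\emph{primitive} extensions, those with no proper intermediate field, where
the interesting degrees are the powers of $p$.

In 2007 Del Corso and Dvornicich \cite{DD} described the extensions of degree
$p$ by Kummer theory over an auxiliary tame extension $F$; see also
\cite{Dal12}. In 2016 Del Corso, Dvornicich and Monge proved the
\emph{correspondence theorem} \cite[Theorem~3.2]{DDM}, which does the same
for the primitive extensions of any degree $p^k$. They deduced the number of
classes of degree $p^2$ with each possible Galois group
\cite[Section~5]{DDM}. Pati \cite{Pat} carried out the enumeration for prime
$k$. Dalawat \cite{DalA,DalB,DalC,DalD} reworked the theory with an explicit
auxiliary field, included characteristic $p$, and computed discriminants.

In this paper we reprove the correspondence theorem (Theorem~\ref{th:corr})
and the enumeration (Theorem~\ref{th:count}), for all $p$ and all $K$. The
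statements are those of \cite{DDM}, and our contribution lies in the proofs.
They use none of the papers just mentioned. The arithmetic input is the
presentation of the tame Galois group, Kummer theory and, for the
enumeration only, the normal basis theorem and the exponential.

\subsection*{The basic idea}
The core of the correspondence theorem is that a minimal normal $p$-subgroup
$S$ of a certain Galois group $G$ has a complement, unique up to conjugacy.
In \cite{DDM} and \cite{DalD} this comes from the vanishing of $H^1$ and
$H^2$, proved as in \cite{BD} by inflation and restriction in both degrees.
The proof of the parallel statement in \cite{DalA} uses blocks, and
\cite{Pat} appeals to the Schur--Zassenhaus theorem. We use only that $G/S$
is generated by two elements with $\upsilon\tau\upsilon^{-1}=\tau^q$. When
this equation is lifted to $G$, one of the two unknowns can be chosen freely
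and determines the other. So there are exactly $|S|$ solutions. If $S$ is
not central, a solution generates a complement, and the $|S|$ conjugates of
that complement use up all the solutions. One count thus gives both
existence and uniqueness. This is done in Section~\ref{sec:corr}.

For the enumeration, \cite{DDM} and \cite{Pat} pass to a split tame
extension, classify the irreducible representations of its group over
$\bar\F_p$, decompose the graded pieces of the unit group, and descend to
$\F_p$; \cite{DalB,DalC} follow a similar route. In Section~\ref{sec:mult}
we treat one irreducible module at a time, over the smallest field suited to
it. There the module is projective, and its multiplicity can be read off
from a normal basis. Section~\ref{sec:count} is then a computation in
$\F_{p^2}$, in which the groups that occur are told apart by their
involutions.

Several ingredients are adapted from classical sources.
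Lemma~\ref{lem:closure} is a variant of Galois's argument on solvable
primitive groups (see \cite{DalA}), arranged so that tameness comes for
free. Lifting the tame relation goes back to Iwasawa's splitting of the
absolute Galois group over wild inertia \cite{Iwa}, and is used
algorithmically by Roe \cite{Roe}. Relating complements to lifts of
generators is an idea of Gasch\"utz \cite{Gas}. The additive function in
Proposition~\ref{prop:mult} is borrowed from the usual proof of Tate's local
Euler characteristic formula \cite[Chapter~I, \S2]{Mil}, though the formula
itself is not used.

\section{Notation and preliminaries}

We put $n=[K:\Q_p]$ and let $q=p^{f_K}$ be the order of the residue field of
$K$. All extensions lie in a fixed algebraic closure. The normal closure of
$L/K$ is $\tilde L$, and the $K$-isomorphism class of $L$ is $[L]$. In a
finite Galois extension of $K$, the maximal tame subextension is the fixed
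field of a normal $p$-subgroup, the wild inertia group
\cite[Chapter~IV]{Ser79}.

Let $\Gamma$ be the Galois group of the maximal tame extension of $K$. By
\cite[Theorem~2]{Iwa}, it is the profinite group with two generators
$\tau,\upsilon$ and the single relation
\[
  \upsilon\tau\upsilon^{-1}=\tau^q .
\]
We keep the names $\tau,\upsilon$ in quotients of $\Gamma$. If a finite
group is generated by $t,u$ with $utu^{-1}=t^q$, then $t$ and $t^q$ have the
same order. Hence $\langle t\rangle=\langle t^q\rangle$ is a normal subgroup
of order prime to $p$, with cyclic quotient.

A \emph{$\Gamma$-module} will be a finite $\F_p$-vector space with a
continuous linear action of $\Gamma$, such as the group $\mu_p$ of $p$-th
roots of unity. Put $V^D=\Hom(V,\mu_p)$. Then $V^{DD}\cong V$, and passing
from $V$ to $V^D$ preserves the dimension, irreducibility and the number of
automorphisms.

Let $E/K$ be a finite tame Galois extension containing $\mu_p$. By Kummer
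theory, $\Xi\mapsto M=E(\Xi^{1/p})$ is a bijection from the submodules of
$E^\times/E^{\times p}$ to the elementary abelian $p$-extensions of $E$ that
are Galois over $K$. Moreover $\Xi\cong\Gal(M/E)^D$, where the action on
$\Gal(M/E)$ is by conjugation.

\section{The correspondence theorem}\label{sec:corr}

Fix $k\ge1$. We call a finite tame Galois extension $E/K$ \emph{admissible}
if it contains $\mu_p$ and, in case $k=1$, has degree prime to $p$.

Denote by $F$ the field generated by the tame Galois extensions of $K$ whose
group embeds in $GL_k(\F_p)$. It is finite over $K$ because $\Gamma$ is
finitely generated. It contains $\mu_p$ because $\F_p^\times$ embeds in
$GL_k(\F_p)$. For $k=1$ the exponent of $\Gal(F/K)$ divides $p-1$. Thus $F$
is admissible.

\begin{theo}[Del Corso--Dvornicich--Monge]\label{th:corr}
The relation $LF=F(\Xi^{1/p})$ is a bijection between the classes $[L]$ of
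primitive extensions of $K$ of degree $p^k$ and the irreducible
$\Gal(F/K)$-submodules $\Xi$ of $F^\times/F^{\times p}$ of dimension $k$.
For each such $L$, the projection $\Gal(LF/K)\to\Gal(F/K)$ splits.
\end{theo}

We need one lemma for each direction.

\begin{lemma}\label{lem:closure}
Let $L/K$ be primitive of degree $p^k$, and put $G=\Gal(\tilde L/K)$ and
$B=\Gal(\tilde L/L)$. Then $G$ has a unique minimal normal subgroup $V$. We
have $V\cong\F_p^k$ and $G=V\rtimes B$, with $B$ acting faithfully on $V$.
The fixed field $L_0$ of $V$ is tame over $K$.
\end{lemma}

\begin{proof}
The action of $G$ on $G/B$ is faithful and $B$ is maximal, so every
non-trivial normal subgroup is transitive. Let $P$ be the largest normal
$p$-subgroup of $G$. Its fixed field is tame. We have $P\ne1$, for otherwise
$L/K$ would be tame of degree $p^k$, hence unramified, and $G$ itself would
be a $p$-group. So the centre $V$ of $P$ is transitive.

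An element of $B$ that centralizes $V$ fixes every point $vB$, and is
therefore trivial. Hence $B$ acts faithfully on $V$ and $P\cap B=1$. As
$G=VB$, we get $G=V\rtimes B$ and $P=V=C_G(V)$. In particular $L_0$ is tame
and $|V|=p^k$. No smaller group is transitive, so $V$ is minimal normal, and
thus elementary abelian. It is the only minimal normal subgroup, since any
other would centralize it.
\end{proof}

Conjugation makes $V$ an irreducible $\Gamma$-module of dimension $k$, which
we call the \emph{type} of $L$. The kernel of the action has fixed field
$L_0$. If $\cH_V$ denotes the image of $\Gamma$ in $GL(V)$, then
\begin{equation}\label{eq:group}
  \Gal(\tilde L/K)\cong V\rtimes\cH_V .
\end{equation}

\begin{lemma}\label{lem:compl}
Let $G$ be a finite group and $S\cong\F_p^k$ a minimal normal subgroup such
that $G/S$ is a quotient of $\Gamma$. If $S$ is central, assume that
$p\nmid[G:S]$. Then $S$ has a complement in $G$, all complements are
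conjugate, and they are maximal subgroups.
\end{lemma}

\begin{proof}
We claim that exactly $|S|$ pairs $(t,u)$ of lifts of $\tau,\upsilon\in G/S$
to $G$ satisfy
\begin{equation}\label{eq:lift}
  utu^{-1}=t^q .
\end{equation}
Since $\langle\tau\rangle$ is normal in $G/S$, the subgroup $S^\tau$ of
elements fixed by $\tau$ is normal in $G$. So it is $S$ or $1$.

If $S^\tau=S$, then $(xt)^q=t^q$ for $x\in S$, so all lifts of $\tau$ have
the same $q$-th power $z$. For each lift $u$ there is then exactly one
solution, $t=u^{-1}zu$, and this is a lift of
$\upsilon^{-1}\tau^q\upsilon=\tau$.

If $S^\tau=1$, fix any lifts $t$ and $u_0$. As
$\langle\tau^q\rangle=\langle\tau\rangle$, the conjugates $x^{-1}t^qx$ with
$x\in S$ are distinct, so they fill the coset $t^qS$. Exactly one of them
equals $u_0tu_0^{-1}$. Thus for each lift $t$ there is exactly one solution
$u=xu_0$. The claim follows.

A complement is generated by the lifts of $\tau$ and $\upsilon$ that it
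contains, and these satisfy \eqref{eq:lift}. So there are at most $|S|$
complements. Also, if a subgroup $B$ satisfies $SB=G$, then $B\cap S$ is
normal in $G$, so $B$ is either $G$ or a complement. In particular
complements are maximal.

Now take a solution $(t,u)$ and put $B=\langle t,u\rangle$, so that $SB=G$.
Suppose that $S$ is not central. If $B=G$, then $G/\langle t\rangle$ is
cyclic and $[G,S]\subseteq\langle t\rangle\cap S=1$, a contradiction. So $B$
is a complement. It is not normal, for otherwise $G=S\times B$. Being
maximal, it has $[G:B]=|S|$ conjugates, and these must be all the
complements.

If $S$ is central, then $\langle t\rangle$ is normal in $G$, of order prime
to $p$, with abelian quotient. The elements of $G$ of order prime to $p$
therefore form a subgroup, and since $p\nmid[G:S]$ it is the unique
complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:corr}]
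We argue over any admissible field $E$.

(a) Let $L$ be primitive of degree $p^k$ and type $V$, with
$L_0\subseteq E$. Since $\tilde L=LL_0$, the field $LE=\tilde LE$ is Galois
over $K$ and depends only on $[L]$. By the minimality of $V$, the field
$\tilde L\cap E$ is $L_0$ or $\tilde L$. In the second case $L\subseteq E$
would be tame, hence unramified and cyclic; this forces $k=1$ and
$p\mid[E:K]$, which is excluded. So restriction identifies $\Gal(LE/E)$ with
$V$. Therefore $LE=E(\Xi^{1/p})$ for a unique submodule $\Xi$, and
$\Xi\cong V^D$ is irreducible of dimension $k$.

(b) Let $\Xi\subseteq E^\times/E^{\times p}$ be irreducible of dimension
$k$, and put $M=E(\Xi^{1/p})$. Then $S=\Gal(M/E)\cong\Xi^D$ is a minimal
normal subgroup of $G=\Gal(M/K)$. It can be central only if $k=1$, so
Lemma~\ref{lem:compl} applies, and $G$ splits over $S$. The extensions $L/K$
of degree $p^k$ with $LE=M$ are precisely the fixed fields of the
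complements of $S$. Hence they form one isomorphism class and are primitive.
Their type is $\Xi^D$, because $S$ maps isomorphically onto a minimal normal
subgroup of $\Gal(\tilde L/K)$.

For $E=F$ the condition $L_0\subseteq E$ always holds, by
Lemma~\ref{lem:closure}. So (a) defines the map $[L]\mapsto\Xi$, and (b)
shows that each $\Xi$ has exactly one preimage.
\end{proof}

Steps (a) and (b) also give the following.

\begin{corollary}\label{cor:type}
Let $E$ be admissible, and let $V$ be an irreducible $\Gamma$-module of
dimension $k$ on which $\Gamma$ acts through $\Gal(E/K)$. Then the classes
of primitive extensions of type $V$ are in bijection with the submodules of
$E^\times/E^{\times p}$ isomorphic to $V^D$.
\end{corollary}

\section{The irreducible submodules of
\texorpdfstring{$E^\times/E^{\times p}$}{the Kummer group}}\label{sec:mult}

Fix an irreducible $\Gamma$-module $V$ of dimension $k\ge2$, and put
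$W=V^D$. Let $E$ be the fixed field of the kernel of the action of $\Gamma$
on $W\oplus\mu_p$, and let $H=\Gal(E/K)$. Corollary~\ref{cor:type} applies
to $V$ and $E$, so we have to count the copies of $W$ in
$E^\times/E^{\times p}$.

\begin{lemma}\label{lem:proj}
The functor $\Hom_H(W,-)$ is exact on $\F_p[H]$-modules.
\end{lemma}

\begin{proof}
The Sylow $p$-subgroup $Q$ of $\langle\upsilon\rangle$ is a Sylow
$p$-subgroup of $H$. The space $\bar W=W\otimes\bar\F_p$ is the direct sum
of the eigenspaces of $\tau$, and $Q$ permutes them. Suppose that $g\in Q$
stabilizes one of them. The commutator $[g,\tau]$ is a power of $\tau$ and
is the identity on that eigenspace. Its fixed space in $W$ is thus a
non-zero submodule, hence all of $W$. So $g$ commutes on $W$ with both
$\tau$ and $\upsilon$. The fixed space of $g$ in $W$ is then a submodule
too, and it is non-zero because $g$ has $p$-power order. Thus $g$ acts
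trivially on $W$. It also acts trivially on $\mu_p$, so $g=1$.

Therefore $Q$ permutes the eigenspaces freely, and $\bar W$ is free over
$\bar\F_p[Q]$. Averaging over $H/Q$, as in Maschke's theorem, shows that
$\bar W$ is projective over $\bar\F_p[H]$. This suffices, since exactness
can be checked after extending scalars.
\end{proof}

\begin{prop}\label{prop:mult}
We have $\dim_{\F_p}\Hom_H(W,E^\times/E^{\times p})=kn$.
\end{prop}

\begin{proof}
For a $\Z[H]$-module $X$ on which multiplication by $p$ has finite kernel
$X[p]$ and finite cokernel, put
\[
  h(X)=\dim\Hom_H(W,X/pX)-\dim\Hom_H(W,X[p]).
\]
By the snake lemma and Lemma~\ref{lem:proj}, $h$ is additive in short exact
sequences. It vanishes on finite simple modules, where $p$ acts as zero or
bijectively, and hence on all finite modules. Since $k\ge2$, there is no
non-zero map from $W$ to $\F_p$ or to $\mu_p$. So $h(\Z)=0$, and the
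required dimension is $h(E^\times)=h(\cO_E^\times)$.

By the normal basis theorem, the additive group of $E$ has an open submodule
$\Lambda\cong\cO_K[H]\cong\Z_p[H]^n$. After we multiply $\Lambda$ by a large
power of $p$, the exponential maps it isomorphically onto a submodule of
finite index in $\cO_E^\times$. Hence
\[
  h(\cO_E^\times)=h(\Lambda)=n\dim\Hom_H(W,\F_p[H])=nk,
\]
because taking the coefficient of $1\in H$ identifies $\Hom_H(W,\F_p[H])$
with the dual vector space of $W$.
\end{proof}

Every non-zero $H$-homomorphism out of $W$ is injective, and two of them
have the same image exactly when they differ by an automorphism of $W$.
With Corollary~\ref{cor:type} we obtain:

\begin{corollary}\label{cor:count}
For every irreducible $\Gamma$-module $V$ of dimension $k\ge2$, the number
of classes of primitive extensions of type $V$ is
\[
  \frac{p^{kn}-1}{|\Aut_\Gamma V|}.
\]
\end{corollary}

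\section{Extensions of degree \texorpdfstring{$p^2$}{p squared} with a given
Galois group}\label{sec:count}

It remains to list the types $V$ of dimension $2$ and their groups $\cH_V$.
Let $\sigma$ be the map $x\mapsto x^p$ on $\F_{p^2}$. We regard
$\F_{p^2}^\times\rtimes\langle\sigma\rangle$ as a group of $\F_p$-linear
maps of the plane $\F_{p^2}^+$. For $b,x\in\F_{p^2}^\times$ we have
\[
  (b\sigma)^2=b^{p+1},\qquad x(b\sigma)x^{-1}=x^{1-p}b\sigma .
\]
The norm $b\mapsto b^{p+1}$ maps onto $\F_p^\times$, and its kernel consists
of the elements $x^{1-p}$. Hence
\begin{equation}\label{eq:conj}
  b\sigma,\ b'\sigma\text{ are conjugate under }\F_{p^2}^\times
  \iff b^{p+1}=(b')^{p+1}.
\end{equation}
For $c\mid p^2-1$, let $N_c$ be the subgroup of order $c$ of
$\F_{p^2}^\times$. Put $d=(f_K,2)$.

\begin{lemma}\label{lem:list}
Up to isomorphism, the irreducible $\Gamma$-modules of dimension $2$ are
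given by the following actions on $\F_{p^2}^+$, indexed by pairs
$(\alpha,\beta)\notin\F_p^\times\times\F_p^\times$.
\begin{enumerate}
\item[\rm(A)] $(\alpha,\beta)\in\F_{p^d}^\times\times\F_{p^2}^\times$, with
$\tau=\alpha$ and $\upsilon=\beta$. There are $p^2-1$ automorphisms.
\item[\rm(B)] Only for $f_K$ odd:
$(\alpha,\beta)\in\F_{p^2}^\times\times\F_p^\times$, with $\tau=\alpha$ and
$\upsilon=b\sigma$, where $b^{p+1}=\beta$. There are $p-1$ automorphisms.
\end{enumerate}
Each module belongs to one family, and arises there from exactly two pairs.
\end{lemma}

\begin{proof}
These actions satisfy the relation of $\Gamma$. They are irreducible because
an element of $\F_{p^2}\setminus\F_p$ stabilizes no $\F_p$-line.

Conversely, let $V$ be irreducible of dimension $2$. If $\tau$ and
$\upsilon$ commute on $V$, then by Schur's lemma they generate a field over
which $V$ is a line. Identify this field with $\F_{p^2}$. The relation
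becomes $\alpha^q=\alpha$, and we get (A), with automorphism group
$\F_{p^2}^\times$.

Otherwise $\tau^q\ne\tau$ on $V$. As $\tau$ is semisimple, it has an
eigenvalue in $\F_{p^2}\setminus\F_q$. So $f_K$ is odd and $V$ is a line
over $\F_p[\tau]\cong\F_{p^2}$. The relation now says that $\upsilon$ is
$\sigma$-semilinear, and we get (B). By \eqref{eq:conj} the module depends
on $b$ only through $\beta=\upsilon^2$. Its automorphisms are the
$x\in\F_{p^2}^\times$ with $x^{1-p}=1$.

In both cases $V$ determines the pair up to the identification of a field
with $\F_{p^2}$. The two identifications give the distinct pairs
$(\alpha,\beta)$ and $(\alpha^p,\beta^p)$.
\end{proof}

Let $c$ be the order of $(\alpha,\beta)$, so that
$\langle\alpha,\beta\rangle=N_c$. The condition
$(\alpha,\beta)\notin\F_p^\times\times\F_p^\times$ means $c\nmid p-1$. In
family (A) we have $\cH_V=N_c$. In family (B) we have
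$\cH_V=N_c\cup N_cb\sigma$, which is not abelian. Following \cite{DDM},
write $\psi(r,s)$ for the number of elements of order $r$ in
$\Z/r\Z\times\Z/s\Z$. Then a given $c$ comes from $\psi(c,p^d-1)$ pairs in
(A) and from $\psi(c,p-1)$ pairs in (B).

To sort the non-abelian groups, put $C=N_c\cap\F_p^\times$. This is a cyclic
group with $C^2=C^{p+1}\subseteq N_c^{p+1}\subseteq C$, so
\begin{equation}\label{eq:index}
  [C:N_c^{p+1}]\le2 .
\end{equation}

\begin{lemma}\label{lem:groups}
Let $\cH$ be a non-abelian subgroup of
$\F_{p^2}^\times\rtimes\langle\sigma\rangle$. Write
$\cH=N_c\cup N_cb\sigma$ and $\beta=b^{p+1}\in C$. Then $c\nmid p-1$, and
$\cH$ splits over $N_c$ if and only if $\beta\in N_c^{p+1}$. Two such groups
with the same $c$ are conjugate if both split or neither does, and are
non-isomorphic otherwise.
\end{lemma}

\begin{proof}
The elements outside $N_c$ act on $N_c$ by $x\mapsto x^p$. This action is
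non-trivial, so $c\nmid p-1$ and none of them is central. Their squares form
the coset $\beta N_c^{p+1}$, which gives the criterion for splitting.

If two groups both split or both do not, they have the same coset, by
\eqref{eq:index}. We may then choose the elements $b\sigma$ in them with the
same square, and \eqref{eq:conj} shows that the groups are conjugate.
Finally, a non-split group has at most one involution, as its involutions
lie in $N_c$. A split group has a non-central involution, hence more than
one.
\end{proof}

\begin{lemma}\label{lem:lambda}
Let $c\mid p^2-1$ and $c\nmid p-1$. Among the pairs
$(\alpha,\beta)\in N_c\times C$ that generate $N_c$, the proportion with
$\beta\in N_c^{p+1}$ is
\[
  \lambda(c,p-1)=\begin{cases}
    1   & \text{if } v_2(c)=0 \text{ or } v_2(c)=v_2(p^2-1),\\
    1/2 & \text{if } v_2(p-1)<v_2(c)<v_2(p^2-1),\\
    1/3 & \text{if } 0<v_2(c)\le v_2(p-1).
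  \end{cases}
\]
\end{lemma}

\begin{proof}
The index in \eqref{eq:index} equals $(c,p-1)(c,p+1)/c$. Its $2$-adic
valuation $v_2$ shows that it is $1$ in the first case and $2$ in the other
two. In those two cases we are asking whether $\beta$ is a square in $C$.
Generation is tested one prime at a time, so we may replace $N_c$ and $C$ by
their Sylow $2$-subgroups.

In the second case $C$ is then a proper subgroup of $N_c$. So $\alpha$ must
be a generator and $\beta$ is arbitrary, which gives $1/2$. In the third
case $C=N_c$, and the pair generates unless both entries are squares. This
leaves three classes of pairs modulo squares, and $\beta$ is a square in one
of them.
\end{proof}

We can now state the enumeration. For a subgroup $\cH$ of
$\F_{p^2}^\times\rtimes\langle\sigma\rangle$, let $\cG(\cH)$ count the
classes $[L]$ of degree $p^2$ with
$\Gal(\tilde L/K)\cong\F_{p^2}^+\rtimes\cH$.

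\begin{theo}[Del Corso--Dvornicich--Monge]\label{th:count}
If $c\mid p^2-1$ and $c\nmid p-1$, then
\[
  \cG(N_c)=\frac{p^{2n}-1}{2(p^2-1)}\,\psi\bigl(c,p^{(f_K,2)}-1\bigr).
\]
Let $\cH\subseteq\F_{p^2}^\times\rtimes\langle\sigma\rangle$ be non-abelian,
with $\cH\cap\F_{p^2}^\times=N_c$. Then $\cG(\cH)=0$ for $f_K$ even, and for
$f_K$ odd
\[
  \cG(\cH)=\frac{p^{2n}-1}{2(p-1)}\,\psi(c,p-1)\cdot
  \begin{cases}
    \lambda(c,p-1)   & \text{if $\cH$ splits over $N_c$,}\\
    1-\lambda(c,p-1) & \text{otherwise.}
  \end{cases}
\]
The extensions counted here are exactly the primitive extensions of degree
$p^2$, and the total number of their classes is
\[
  \cK_K=\frac{p(p^2+p-2)(p^{2n}-1)}{2(p+1)} .
\]
\end{theo}

\begin{proof}
By \eqref{eq:group} and Lemma~\ref{lem:list}, every primitive extension of
degree $p^2$ has one of these groups. In each of them $\F_{p^2}^+$ is a
minimal normal subgroup and is its own centralizer. So it is the only
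minimal normal subgroup, and $\F_{p^2}^+\rtimes\cH$ determines $\cH$ up to
isomorphism.

Conversely, an extension of degree $p^2$ with one of these groups is
primitive. For odd $p$, a subgroup of index $p^2$ has order prime to $p$, so
it is a complement of $\F_{p^2}^+$ and is maximal. For $p=2$, the group is a
subgroup of $S_4$ of order $12$ or $24$, hence doubly transitive.

By Corollary~\ref{cor:count} and Lemma~\ref{lem:list}, each pair
$(\alpha,\beta)$ contributes
\[
  \frac{p^{2n}-1}{2(p^2-1)}\ \text{ in family (A)},\qquad
  \frac{p^{2n}-1}{2(p-1)}\ \text{ in family (B)}
\]
to the number of classes. The group $N_c$ comes from $\psi(c,p^d-1)$ pairs
in (A). A non-abelian $\cH$ comes only from (B), and
Lemmas~\ref{lem:groups} and~\ref{lem:lambda} give its share of the
$\psi(c,p-1)$ pairs of order $c$. This proves the formulas for $\cG$.

For the total, note that a pair in (B) contributes as much as $p+1$ pairs in
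(A). If $f_K$ is even, (A) has $(p^2-1)^2-(p-1)^2=p(p-1)^2(p+2)$ pairs. If
$f_K$ is odd, each family has $p(p-1)^2$ pairs. In both cases
\[
  \cK_K=p(p-1)^2(p+2)\cdot\frac{p^{2n}-1}{2(p^2-1)},
\]
which is the stated value.
\end{proof}

For example, take $K=\Q_3$. The cyclic groups $N_4$ and $N_8$ give $2$ and
$4$ classes. The dihedral and quaternion groups of order $8$ give $4$ each,
and $\F_9^\times\rtimes\langle\sigma\rangle$ gives $16$. The sum is $30$,
the value recorded in \cite{DDM}.

\end{document}
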